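# Hardy–Sobolev extremals with a boundary singularity: a short proof by adding two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoussoub and Robert proved that the Hardy–Sobolev inequality for $-\Delta-\gamma|x|^{-2}$ with $0\in\partial\Omega$ has extremals under a mean curvature condition when $\gamma\le (n^2-1)/4$, and under a positive mass condition when $\gamma>(n^2-1)/4$. We give a short proof of their full theorem, including the construction of the mass. An explicit change of variables turns the singular boundary point into an interior point of a uniformly elliptic equation in dimension $n+2$. The local analysis then reduces to classical interior regularity, and each energy comparison follows from one divergence identity.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded smooth domain with $0\in\partial\Omega$, and let $d$ be the distance to its boundary. Fix $0\le s<2$ and $\gamma<n^2/4$. Put $p=\frac{2(n-s)}{n-2}$ and
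$$
L=L_\gamma=-\Delta-\frac{\gamma}{|x|^2},\qquad Q(u)=\int\Big(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}\Big),\qquad \|u\|=\Big(\int\frac{|u|^p}{|x|^s}\Big)^{1/p}.
$$
For $D=\Omega$ or $D=\mathbb R^n_+=\{x_1>0\}$, let $D^{1,2}(D)$ be the completion of $C_c^\infty(D)$ for $\|\nabla u\|_2$. Set
$$
\mu(D)=\inf_{0\ne u\in D^{1,2}(D)}\frac{Q(u)}{\|u\|^2},\qquad \mu_+=\mu(\mathbb R^n_+),\qquad \gamma_H=\inf_{0\neq u\in H^1_0(\Omega)}\frac{\int|\nabla u|^2}{\int u^2|x|^{-2}} .
$$
Finally, let
$$
\nu=\sqrt{n^2/4-\gamma},\qquad \alpha_\pm=n/2\pm\nu,\qquad h_\pm=x_1|x|^{-\alpha_\pm}.
$$
Then $Lh_\pm=0$, and $\gamma>(n^2-1)/4$ is equivalent to $\nu<1/2$.

**Theorem A (the mass).** *Suppose $(n^2-1)/4<\gamma<\gamma_H$. Up to a constant factor, there is exactly one $H\in C^2(\overline\Omega\setminus\{0\})$ with $H>0$ and $LH=0$ in $\Omega$, and $H=0$ on $\partial\Omega\setminus\{0\}$. After normalization,*
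$$
H=d\,|x|^{-\alpha_+}+(m+o(1))\,d\,|x|^{-\alpha_-}\qquad(x\to0).\tag{1}
$$
*The real number $m=m_\gamma(\Omega)$ is called the boundary mass.*

If $n=3$, $\gamma<\gamma_H$ and $x_0\in\Omega$, the normalized Dirichlet Green function of $L$ has an expansion $G=|x-x_0|^{-1}+R_\gamma(x_0)+o(1)$ at its pole $x_0$; see §6.

**Theorem B (main theorem).**

1. *If $\gamma\ge\gamma_H$, then $\mu(\Omega)$ is attained.*
2. *Suppose $\gamma<\gamma_H$ and $\mu_+$ is attained. The latter holds if $s>0$, and also if $s=0$, $n\ge4$, $\gamma>0$. Then $\mu(\Omega)$ is attained in each of the following cases:*
   - *(a) $\gamma\le (n^2-1)/4$ and the mean curvature of $\partial\Omega$ at $0$ is negative;*
   - *(b) $\gamma>(n^2-1)/4$ and $m_\gamma(\Omega)>0$.*
3. *If $s=0$ and $\gamma\le0$, then $\mu(\Omega)$ is not attained.*
4. *Suppose $n=3$, $s=0$, $0<\gamma<\gamma_H$, and $\mu_+$ is not attained. If $R_\gamma(x_0)>0$ for some $x_0\in\Omega$, then $\mu(\Omega)$ is attained.*

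*When $\mu(\Omega)$ is attained, it is attained by a positive solution of $Lu=\mu(\Omega)|x|^{-s}u^{p-1}$. Moreover, $\mu(\Omega)>0$ if and only if $\gamma<\gamma_H$.*

### Previous work

The problem originates with Ghoussoub–Kang [GK]. The mean curvature criterion was proved by Ghoussoub–Robert [GR1] for $\gamma=0$ and by Chern–Lin [CL] for $\gamma<(n-2)^2/4$. For extremals on the half-space, see [BPZ, CL].

Theorems A and B are due to Ghoussoub–Robert [GR2, Theorems 1.7–1.9, 9.2, 11.3], published in [GR3]. Their proof is the simplest complete one I know of. Its local part uses sub- and supersolutions, a Liouville theorem, blow-up, a boundary Harnack inequality and a classification of singular solutions. Its variational part uses moving planes and three separate test function expansions.

Ghoussoub–Mazumdar–Robert [GMR] obtain another proof for $s>0$ from a pointwise blow-up analysis, which relies on the regularity theory of [GR3]. Related local results have been proved by Almgren monotonicity [FF], by analysis in cylindrical variables [CV], and by Moser iteration with purpose-built weighted inequalities [BGT].

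### What is new

The contribution is the proof, which makes three simplifications.

- **Local analysis (§4).** After a change of variables, $u/(d|x|^{-\alpha_-})$ is, up to a factor $1+O(|x|)$, a solution of a uniformly elliptic equation in a full ball of $\mathbb R^{n+2}$. The generalized Hopf lemma of [GR2] and Theorem A then follow from interior Hölder and Harnack estimates. No barriers, Liouville theorem or classification are needed.
- **Curvature (§5).** We average over rotations of the half-space extremal, so its symmetry is not needed. One error estimate covers both $\nu>1/2$ and $\nu=1/2$.
- **Mass (§6).** The test function is $H$ times a bounded function. Its energy is given by an exact formula, and (1) is never differentiated. The same computation proves parts 2(b) and 4.

The individual devices have classical sources. Reading $x_1$ as a radius in $\mathbb R^3$ comes from axially symmetric potential theory [W]. Radial stretching is standard for power weights; see [Ho]. Multiplying by a Green function is the Lee–Parker form [LP] of Schoen's argument [Sc]. Lemma 2 is a variant of a construction in [GR2, §5]. Section 3 is the usual compactness argument of [BN, Li], included for completeness. No result from the literature on boundary singularities is used, apart from the half-space Hardy inequality.

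## 2. Notation and classical tools

Write $x=(x_1,x')$ and $B_t^+=B_t\cap\mathbb R^n_+$. After a rotation, $\Omega=\{x_1>\varphi(x')\}$ near $0$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The mean curvature at $0$ is $\Delta\varphi(0)$; it is positive for a ball. The chart $\Phi(x)=x+\varphi(x')e_1$ has Jacobian $1$, and
$$
D\Phi=I+O(|x|),\qquad|\Phi(x)|=|x|(1+O(|x|)),\qquad d(\Phi(x))=x_1(1+O(|x|)).\tag{2}
$$
For the half-space, take $\varphi=0$ and $d=x_1$. Throughout, $\delta>0$ is small, and $\eta\in C_c^\infty(B_{2\delta})$ satisfies $0\le\eta\le1$ and $\eta=1$ on $B_\delta$.

Besides the maximum principle and the usual $W^{2,q}$ and Schauder estimates, we use the following facts.

**(T1) Inequalities.** On $D^{1,2}(\mathbb R^n)$ we have $\|u/|x|\|_2+\|u\|\le C\|\nabla u\|_2$. On $D^{1,2}(\mathbb R^n_+)$, both $\frac{n^2}4\int u^2/|x|^2$ and $\frac14\int u^2/x_1^2$ are at most $\int|\nabla u|^2$. Thus $Q$ is coercive on the half-space and $\mu_+>0$.

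Let $2^*=2n/(n-2)$. The Sobolev constant $S=\inf\|\nabla u\|_2^2/\|u\|_{2^*}^2$ is the same on every open set and is not attained on a bounded one. On $\mathbb R^3$ it is attained by $(1+|x|^2)^{-1/2}$. If $n\ge4$ and $\lambda>0$, every ball supports some $u\in H_0^1$ with $\int(|\nabla u|^2-\lambda u^2)<S\|u\|_{2^*}^2$. See [BN, §1].

**(T2) De Giorgi–Nash–Moser** [St]. Let $A$ be bounded, measurable and uniformly elliptic on a domain of $\mathbb R^N$. Let $b,g\in L^q$ with $q>N/2$. Then $H^1$ solutions of $-\operatorname{div}(A\nabla W)=bW+g$ are locally Hölder continuous, and nonnegative subsolutions are locally bounded. If $g=0$, nonnegative solutions satisfy Harnack's inequality on compact subsets. Its constant depends on the coefficients only through the ellipticity bounds and $\|b\|_q$.

**(T3) The small-energy estimate** (the Trudinger–Brezis–Kato argument; see [HL, Ch. 4]). Suppose $0\le v\in H^1(B_1)$ and $-\Delta v\le C_0(v+v^{2^*-1})$. If $\|v\|_{2^*}$ is small enough in terms of $n$ and $C_0$, then $\sup_{B_{1/2}}v\le C(n,C_0)\|v\|_{2^*}$. Applied on small balls, this shows that finite-energy solutions of equations with critical growth are locally bounded.

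## 3. Compactness

Let $S_s=S$ if $s=0$, and $S_s=\infty$ if $s>0$. Testing with functions supported in small balls away from $0$ gives $\mu_+\le S_s$ and $\mu(\Omega)\le S_s$.

**Lemma 1.** *If $\mu(\Omega)<\mu_+$, then $\mu(\Omega)$ is attained. If $\mu_+<S_s$, then $\mu_+$ is attained.*

*Proof.* For a smooth partition $\sum\eta_i^2=1$, expansion and the triangle inequality in $L^{p/2}$ give
$$
Q(u)=\sum Q(\eta_iu)-\int u^2\sum|\nabla\eta_i|^2,\qquad \|u\|^2\le\sum\|\eta_iu\|^2.\tag{3}
$$
If $v_k\rightharpoonup0$ have supports in a fixed compact subset of $\mathbb R^n\setminus\{0\}$, the theorems of Sobolev and Rellich give
$$
Q(v_k)\ge M\|v_k\|^2+o(1)\quad\text{for every finite }M\le S_s.\tag{4}
$$
If $v$ is supported in $\Phi(B_\delta^+)$, then (2) and (T1) give $Q(v)\ge c\|\nabla v\|_2^2$ and $Q(v)\ge(\mu_+-C\delta)\|v\|^2$.

Apply (3) on $\Omega$, with one piece supported near $0$ and one away from $0$. Since $\|u\|_2\le C\|u\|$, we obtain
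$$
c\|\nabla u\|_2^2\le Q(u)+C\|u\|^2.\tag{5}
$$
Using (4) with $M=\mu_+$ and then letting $\delta\to0$, we also obtain
$$
Q(v_k)\ge\mu_+\|v_k\|^2+o(1)\quad\text{whenever }v_k\rightharpoonup0.\tag{6}
$$
Both statements hold trivially on the half-space.

Let $D$ be either domain, and let $u_k$ be a minimizing sequence with $\|u_k\|=1$. By (5), along a subsequence $u_k\to u$ weakly and almost everywhere. Put $t=\|u\|^p$. The Brezis–Lieb lemma [BL] gives $\|u_k-u\|^p\to1-t$. By (6),
$$
\mu(D)\ge Q(u)+\mu_+(1-t)^{2/p}\ge\mu(D)t^{2/p}+\mu_+(1-t)^{2/p}.
$$
If $t=1$, then $u$ is an extremal. If $t=0$, then $\mu(D)\ge\mu_+$. If $0<t<1$, then $\mu(D)>\mu_+$, because $(1-t)^{2/p}>1-t^{2/p}$. This proves the first assertion.

For the second, it remains to exclude $u=0$. Dilate $u_k$ beforehand so that $\int_{B_1}|u_k|^p|x|^{-s}=1/2$. Choose a partition with $\eta_1$ supported in $B_1$, $\eta_2$ supported outside $B_1$, and $\eta_3\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Along a subsequence, let $a_i=\lim\|\eta_iu_k\|^2$. If $u=0$, then (3) and (4) give, for some $M>\mu_+$,
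$$
\mu_+\ge\mu_+(a_1+a_2)+Ma_3,\qquad a_1+a_2+a_3\ge1 .
$$
Hence $a_3=0$ and $a_1+a_2=1$. But $a_3=0$ and the normalization force $a_1=a_2=2^{-2/p}>1/2$, a contradiction. ∎

**First consequences.** If $\mu(\Omega)>0$, then (5) makes $Q$ coercive on $H_0^1(\Omega)$, so $\gamma<\gamma_H$. The converse follows from (T1). Thus $\gamma\ge\gamma_H$ implies $\mu(\Omega)\le0<\mu_+$, which proves part 1 of Theorem B.

If $s=0$ and $\gamma\le0$, then $Q(u)\ge\|\nabla u\|_2^2$. So $\mu(\Omega)=S$, and an extremal would attain $S$ on a bounded set. This proves part 3.

The inequality $\mu_+<S_s$ is trivial if $s>0$. If $s=0$, $n\ge4$ and $\gamma>0$, it follows from (T1), since $\gamma|x|^{-2}\ge\lambda>0$ on a ball in $\mathbb R^n_+$. So $\mu_+$ is attained in the cases listed in part 2.

Finally, if $u$ is an extremal, so is $|u|/\|u\|$. This function solves the Euler–Lagrange equation, and it is positive by (T3) and the strong maximum principle.

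It remains to prove Theorem A, and to prove $\mu(\Omega)<\mu_+$ in cases 2(a), 2(b) and 4.

## 4. Adding two dimensions

Let $D$ be $\Omega$ or $\mathbb R^n_+$. We say that $u$ has *finite energy near $0$* if $\zeta u\in D^{1,2}(D)$ for some smooth cutoff $\zeta$ equal to $1$ near $0$.

**Lemma 2.** *Near $0$ there are smooth functions $\rho_\pm$ on $\overline D\setminus\{0\}$ such that*
$$
\rho_\pm=d|x|^{-\alpha_\pm}(1+O(|x|)),\qquad|\nabla\rho_\pm|\le C|x|^{-\alpha_\pm},\qquad|L\rho_\pm|\le C\rho_\pm/|x|.
$$

*Proof.* Put $\sigma=d-\frac12d^2\Delta d$ and $r^2=d^2+|x-d\nabla d|^2$. Both are smooth up to the boundary, and
$$
\nabla\sigma=(1-d\Delta d)\nabla d+O(d^2),\qquad\Delta\sigma=O(d),\qquad r^2=|x|^2+O(|x|^3).
$$
The projection $x-d\nabla d$ is constant along normals, so $\nabla d\cdot\nabla r^2=2d$. Therefore
$$
\nabla\sigma\cdot\nabla r^{-\alpha}=(-\alpha+O(|x|))\,\sigma r^{-\alpha-2},\qquad\Delta r^{-\alpha}=(\alpha(\alpha+2-n)+O(|x|))\,r^{-\alpha-2}.
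$$
It follows that $-\Delta(\sigma r^{-\alpha})=(\alpha(n-\alpha)+O(|x|))\,\sigma r^{-\alpha-2}$. Since $\alpha_\pm(n-\alpha_\pm)=\gamma$, we may take $\rho_\pm=\sigma r^{-\alpha_\pm}$. ∎

Let $\kappa=n/(2\nu)$. For small $z=(y,z')\in\mathbb R^3\times\mathbb R^{n-1}$ with $y\neq0$, define the *lift* of $u$ by
$$
W(z)=\frac{u}{\rho_-}\Big(\Phi\big(|z|^{\kappa-1}(|y|,z')\big)\Big).
$$
In the flat case, $h_-$ lifts to $1$ and $h_+$ lifts to $|z|^{-n}$, the Newton kernel of $\mathbb R^{n+2}$.

**Lemma 3 (lifting).** *Suppose that $u$ has finite energy near $0$ and that, in $D$ near $0$,*
$$
Lu=Vu+f,\qquad |V|+|f|/\rho_-\le C|x|^{\tau-2},\qquad 0<\tau\le1 .
$$
*Then, on a ball $\mathcal B\subset\mathbb R^{n+2}$ centered at $0$, we have $W\in H^1(\mathcal B)$ and*
$$
-\operatorname{div}(A\nabla W)=bW+g,\qquad|b|+|g|\le C|z|^{\kappa\tau-2}.\tag{7}
$$
*Here $A$ is bounded and uniformly elliptic, and $g=0$ if $f=0$. Likewise, subsolutions lift to subsolutions.*

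*If instead $u$ is $C^2$ on $\overline D\setminus\{0\}$ with zero boundary values, then $W\in H^1_{\rm loc}(\mathcal B\setminus\{0\})$ and (7) holds in $\mathcal B\setminus\{0\}$.*

*Proof.* *Step 1: divide.* Write $\rho=\rho_-$. We have $-\operatorname{div}(\rho^2\nabla(u/\rho))=\rho Lu-uL\rho$. By (2) and Lemma 2, the function $w=(u/\rho)\circ\Phi$ satisfies
$$
-\operatorname{div}\big(x_1^2|x|^{-2\alpha_-}A_1\nabla w\big)=x_1^2|x|^{-2\alpha_-}(b_1w+g_1)\quad\text{in }B_\delta^+ .
$$
Here $A_1$ is bounded and uniformly elliptic, and $|b_1|+|g_1|\le C|x|^{\tau-2}$.

*Step 2: rotate.* Write $\xi=(x_1\omega,x')\in\mathbb R^{n+2}$ with $\omega\in\mathbb S^2$. Then $|\xi|=|x|$ and $d\xi=x_1^2\,dx\,d\omega$. Given a test function $\psi(x,\omega)$, test the last equation with $\psi(\cdot,\omega)$ and integrate in $\omega$. Since $w$ does not depend on $\omega$, this gives
$$
-\operatorname{div}_\xi\big(|\xi|^{-2\alpha_-}A_2\nabla_\xi w\big)=|\xi|^{-2\alpha_-}(b_1w+g_1)\quad\text{where }x_1>0.
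$$
The matrix $A_2$ is $A_1$, extended by the identity in the two angular directions.

*Step 3: stretch.* Put $\xi=|z|^{\kappa-1}z$. The differential of this map is $|z|^{\kappa-1}T$, where $T$ is symmetric with eigenvalues $\kappa,1,\dots,1$. The new coefficient matrix is
$$
A=\kappa\,|z|^{(\kappa-1)n-2\kappa\alpha_-}\,T^{-1}A_2T^{-1}.
$$
The exponent equals $2\nu\kappa-n=0$, so $A$ is bounded and uniformly elliptic. The right side becomes $\kappa|z|^{2\kappa-2}(b_1W+g_1)$. This proves (7) off the set $\{y=0\}$.

*Step 4: fill in $\{y=0\}$.* For any $u\in C_c^\infty(\Phi(B_\delta^+))$, the same substitutions and (T1) give
$$
\int|\nabla W|^2dz\le C\int\rho^2|\nabla(u/\rho)|^2\le C\int\Big(|\nabla u|^2+\frac{u^2}{d^2}\Big)\le C\int|\nabla u|^2 .
$$
By density, lifting maps $H_0^1$ into $H_0^1$. Applying this to cutoffs of $u$ gives both assertions about $H^1$.

Now multiply any test function by a cutoff that vanishes for $|y|<t$ and equals $1$ for $|y|>2t$. Since $y\in\mathbb R^3$, this cutoff has Dirichlet integral $O(t)$ on $\mathcal B$. Letting $t\to0$ extends (7) across $\{y=0\}$. All four steps preserve inequalities. ∎

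The functions $b$ and $g$ in (7) lie in $L^q$ for some $q>(n+2)/2$. So (T2) gives three facts.

- **(L1)** For a finite-energy solution as in Lemma 3, $u/\rho_-$ has the finite limit $W(0)$ at $0$. The limit is positive if $f=0$, $u\ge0$, and $u$ does not vanish identically near $0$.
- **(L2)** If $u\ge0$ has finite energy near $0$ and $Lu\le0$, then $u\le C\rho_-$ near $0$.
- **(L3)** Suppose $0\le u\in C^2(\overline D\setminus\{0\})$ solves $Lu=0$ with zero boundary values. Let $\Sigma_t=\Phi(\mathbb R^n_+\cap\partial B_t)$. Then $\sup_{\Sigma_t}u/\rho_-\le C\inf_{\Sigma_t}u/\rho_-$, with $C$ independent of small $t$.

Statement (L3) is Harnack's inequality on the spheres $|z|=\text{const}$. It is uniform by scaling, since $|b|\le C|z|^{-2}$.

### Proof of Theorem A

Here $Q$ is coercive on $H_0^1(\Omega)$. Testing with the negative part of a solution therefore gives the comparison principle on $\Omega_t=\Omega\setminus\Phi(\overline{B_t})$.

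*Existence.* Let $f=-L(\eta\rho_+)$, computed pointwise. Near $0$, Lemma 2 gives
$$
|f|\le C|x|^{-1-2\nu}\rho_-\le C|x|^{-\alpha_+}.
$$
So $|x|f\in L^2$, and $f\in H^{-1}(\Omega)$ by Hardy's inequality. Solve $L\beta=f$ in $H_0^1(\Omega)$ and put
$$
H=\eta\rho_++\beta .
$$
This function is smooth on $\overline\Omega\setminus\{0\}$, vanishes on $\partial\Omega\setminus\{0\}$, and solves $LH=0$.

By (L1) with $\tau=1-2\nu>0$, the quotient $\beta/\rho_-$ has a limit $m$. This gives (1), since $|x|=o(|x|^{2\nu})$. In particular $H>0$ near $0$. By comparison and the strong maximum principle, $H>0$ in $\Omega$.

*Uniqueness.* Let $\widetilde H$ be another positive solution. Put $v=\widetilde H-\lambda H$ with $\lambda=\inf_\Omega\widetilde H/H$, so that $\inf_\Omega v/H=0$.

Let $c_t=\inf_{\Sigma_t}v/H$. By (L3) for $v$ and for $H$, we have $c_tH\le v\le Cc_tH$ on $\Sigma_t$. By comparison, the same holds on $\Omega_t$. Letting $t\to0$ gives $\sup_\Omega v/H\le C\inf_\Omega v/H=0$. ∎

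### The nonlinear equation

The next statement is the generalized Hopf lemma [GR2, Theorem 1.3].

**Lemma 4.** *Suppose $u$ has finite energy near $0$ and $Lu=Vu$, where $|V|\le C(|x|^{\tau-2}+|x|^{-s}|u|^{p-2})$ and $\tau>0$. Then $u/(d|x|^{-\alpha_-})$ has a finite limit at $0$. The limit is positive if $u\ge0$ and $u$ does not vanish identically near $0$.*

*Proof.* The hypothesis reads
$$
|x|^2|V|\le C|x|^\tau+C\big(|x|^{(n-2)/2}|u|\big)^{p-2}.\tag{8}
$$
By Kato's inequality, $|u|$ extended by zero satisfies $L|u|\le V|u|$ in a punctured ball. Apply (T3) to $t^{(n-2)/2}|u|(x+t\,\cdot)$ with $t=|x|/2$. The $L^{2^*}(B_1)$ norm of this function tends to $0$ as $x\to0$. Hence $|x|^{(n-2)/2}u\to0$, and so $|x|^2V\to0$.

Fix $\gamma'\in(\gamma,n^2/4)$. Then $L_{\gamma'}|u|\le0$ near $0$. By (L2) for $\gamma'$, we get $|x|^{(n-2)/2}|u|\le C|x|^{\nu'}$, where $\nu'=\sqrt{n^2/4-\gamma'}>0$. Now (8) gives $|V|\le C|x|^{\tau'-2}$ for some $\tau'\in(0,1]$, and (L1) applies. ∎

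Suppose from now on, except in the proof of part 4, that $\mu_+$ is attained. Choose a positive extremal $U$, normalized so that
$$
LU=|x|^{-s}U^{p-1},\qquad Q(U)=\|U\|^p=:\Lambda,\qquad\mu_+=\Lambda^{1-2/p}.
$$
By (T3) and elliptic regularity, $U\in C^2(\overline{\mathbb R^n_+}\setminus\{0\})$.

The Kelvin transform $u\mapsto|x|^{2-n}u(x/|x|^2)$ preserves $D^{1,2}(\mathbb R^n_+)$ and the equation, and it exchanges $h_+$ and $h_-$. So Lemma 4 shows that $U/h_-$ has a positive limit at $0$, and that $U/h_+\to K>0$ at infinity.

Put $U_\varepsilon=\varepsilon^{1-n/2}U(\cdot/\varepsilon)$. On the half-annulus $1/2<|x|<2$, we have $\varepsilon^{-\nu}U_\varepsilon\to Kh_+$ uniformly as $\varepsilon\to0$. Similarly, $\varepsilon^{\nu}U_\varepsilon$ converges as $\varepsilon\to\infty$. These functions have bounded Laplacians and vanish on $\{x_1=0\}$, so their gradients converge uniformly on $|x|=1$. Consequently
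$$
U+|x||\nabla U|\le C|x|^{1-n/2}\min(|x|,|x|^{-1})^{\nu},\tag{9}
$$
$$
U/h_+\to K,\qquad\nabla U=K\nabla h_++o(|x|^{-\alpha_+})\qquad(|x|\to\infty).\tag{10}
$$

## 5. Negative mean curvature: part 2(a)

Here $\nu\ge1/2$. Put $a=\min(2\nu,3/2)$ and $v=U_\varepsilon$. By (9),
$$
E:=|\nabla v|^2+\frac{v^2}{|x|^2}+\frac{v^p}{|x|^s}\le C|x|^{-n}\min\Big(\frac{|x|}\varepsilon,\frac\varepsilon{|x|}\Big)^{2\nu}\le C\varepsilon^a|x|^{-n-a}.
$$
Hence
$$
\int\min(|x|,1)^2E=O(\varepsilon^a),\qquad\int\min(|x|,1)E=O(\varepsilon^{a/2}).\tag{11}
$$
The second bound follows from the first by Cauchy–Schwarz, since $\int E$ is constant.

Let $u_\varepsilon=(\eta v)\circ\Phi^{-1}\in H_0^1(\Omega)$, and define
$$
P(x,t)=\gamma\frac{t^2}{|x|^2}+\frac2p\frac{t^p}{|x|^s},\qquad F(u)=Q(u)-\frac2p\|u\|^p=\int\big(|\nabla u|^2-P(x,u)\big).
$$
By (2) and (11), $\|u_\varepsilon\|^p=\Lambda+O(\varepsilon^{a/2})$. Expanding $t\mapsto\mu_+t^{2/p}$ at $t=\Lambda$ gives
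$$
Q(u_\varepsilon)-\mu_+\|u_\varepsilon\|^2=F(u_\varepsilon)-F(U)+O(\varepsilon^a).
$$

On $B_\delta^+$, the integrand of $F(u_\varepsilon)$ in the chart is $|\nabla v-\partial_1v\nabla\varphi|^2-P(x+\varphi e_1,v)$. Its first-order expansion in $\varphi$ has remainder $O(|x|^2E)$. Since $F(U)=F(v)$, (11) yields
$$
F(u_\varepsilon)-F(U)=-\int_{B_\delta^+}\big(2\partial_1v\,\nabla v\cdot\nabla\varphi+\varphi P_{x_1}(x,v)\big)+O(\varepsilon^a).
$$

Consider Rellich's vector field
$$
X=\big(|\nabla v|^2-P(x,v)\big)e_1-2\partial_1v\,\nabla v .
$$
The equation $-2\Delta v=P_t(x,v)$ gives $\operatorname{div}X=-P_{x_1}(x,v)$. Since $\partial_1\varphi=0$, the main term above equals $\int_{B_\delta^+}\operatorname{div}(\varphi X)$.

We have $|X|\le CE$. So the flux of $\varphi X$ through $|x|=\delta$ is $O(\varepsilon^a)$, and its flux through $|x|=t$ tends to $0$ as $t\to0$. On $\{x_1=0\}$ we have $-X\cdot e_1=(\partial_1v)^2$. Thus
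$$
Q(u_\varepsilon)-\mu_+\|u_\varepsilon\|^2=\int_{|x'|<\delta}\varphi(x')\,\partial_1U_\varepsilon(0,x')^2\,dx'+O(\varepsilon^a).\tag{12}
$$

This holds uniformly for the extremals $U(x_1,\mathcal Rx')$, $\mathcal R\in O(n-1)$. Averaging (12) over $\mathcal R$ replaces $\varphi$ by its spherical mean. For $\delta$ small, that mean is
$$
\frac{\Delta\varphi(0)}{2(n-1)}|x'|^2+O(|x'|^3)\le-c|x'|^2 .
$$
By (10), $\partial_1U(0,x')\ge\frac K2|x'|^{-\alpha_+}$ for $|x'|\ge t_0$, for some $t_0$. So the average of (12) is at most
$$
-c\,\varepsilon\int_{|x'|<\delta/\varepsilon}|x'|^2\,\partial_1U(0,x')^2dx'+C\varepsilon^a\le-c'\varepsilon\int_{t_0}^{\delta/\varepsilon}t^{-2\nu}dt+C\varepsilon^a .
$$
If $\nu>1/2$, then $a>1$. If $\nu=1/2$, then $a=1$ and the integral tends to infinity. In both cases the average is negative for small $\varepsilon$, so (12) is negative for some $\mathcal R$. Hence $\mu(\Omega)<\mu_+$, and Lemma 1 proves part 2(a). ∎

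## 6. Positive mass: parts 2(b) and 4

Write $h=h_+$ and $\chi=U/h$. The function $\chi$ is bounded, and $h\nabla\chi=\nabla U-\chi\nabla h$. By Lemma 4, (9) and (10),
$$
\begin{aligned}
&\chi=O(|x|^{2\nu}),&&h\nabla\chi=O(|x|^{-\alpha_-})&&(x\to0),\\
&\chi\to K>0,&&h\nabla\chi=o(|x|^{-\alpha_+})&&(|x|\to\infty).
\end{aligned}\tag{13}
$$

**Lemma 5.** *Let $\mathcal E=h^2|\nabla\chi|^2$ and $\mathcal N=|x|^{-s}U^p$. Then $\int\mathcal E=\int\mathcal N=\Lambda$, and*
$$
I:=\int|x|^{2\nu}\mathcal E\ <\ J:=\int|x|^{2\nu}\mathcal N\ <\ \infty .
$$

*Proof.* At infinity $\mathcal N=O(|x|^{-n-p\nu})$, and $p>2$. So $J<\infty$.

Let $k=1$ or $k=|x|^{2\nu}$. In both cases $L(hk)=0$, so $\operatorname{div}(h^2\nabla k)=0$. The equation for $U$ gives $\chi\operatorname{div}(h^2\nabla\chi)=-\mathcal N$. Therefore
$$
\operatorname{div}\Big(kU\,h\nabla\chi-\tfrac12U^2\nabla k\Big)=k(\mathcal E-\mathcal N).
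$$
The vector field vanishes on $\{x_1=0\}$. By (13), its flux through $|x|=t$ is $O(t^{2\nu})$ as $t\to0$.

As $t\to\infty$, the first term has flux $k\cdot o(t^{-2\nu})=o(1)$. The second term vanishes if $k=1$. If $k=|x|^{2\nu}$, its flux tends to $-\nu K^2\int_{|x|=1}h^2<0$. ∎

### Proof of part 2(b)

By (1), (2) and $2\nu<1$,
$$
H\circ\Phi=h\,\big(1+(m+o(1))|x|^{2\nu}\big),\qquad D\Phi=\mathrm{Id}+o(|x|^{2\nu}),\qquad\frac{|\Phi(x)|}{|x|}=1+o(|x|^{2\nu}).\tag{14}
$$
Define
$$
u_\varepsilon=\varepsilon^\nu Hw,\qquad w(\Phi(x))=\eta(x)\chi(x/\varepsilon)+(1-\eta(x))K,
$$
with $w=K$ outside the chart.

For fixed $\varepsilon$, the function $w$ is bounded, $w=O(|x|^{2\nu})$ at $0$, and $H\nabla w\in L^2$. Since $H=\eta\rho_++\beta$ with $\beta\in H_0^1$, also $w\nabla H\in L^2$. Hence $Hw$ and $Hw^2$ lie in $H_0^1(\Omega)$.

Let $\zeta_t$ be a cutoff that vanishes on $B_t$, equals $1$ outside $B_{2t}$, and has gradient $O(1/t)$. Testing $LH=0$ with $H(\zeta_tw)^2$ gives $Q(H\zeta_tw)=\int H^2|\nabla(\zeta_tw)|^2$. By Hardy's inequality, $\int(Hw)^2|\nabla\zeta_t|^2\to0$ as $t\to0$. We obtain the exact formula
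$$
Q(u_\varepsilon)=\varepsilon^{2\nu}\int_\Omega H^2|\nabla w|^2 .
$$

By (13), the part $\delta<|x|<2\delta$ of the chart contributes $o(\varepsilon^{2\nu})$. On $B_\delta^+$, insert (14) and rescale. There is a bounded function $\theta$, independent of $\varepsilon$ and tending to $0$ at $0$, such that
$$
Q(u_\varepsilon)\le\int_{B^+_{\delta/\varepsilon}}\mathcal E\,\Big(1+\varepsilon^{2\nu}|x|^{2\nu}\big(2m+\theta(\varepsilon x)\big)\Big)+o(\varepsilon^{2\nu})\le\Lambda+(2mI+o(1))\varepsilon^{2\nu},
$$
$$
\|u_\varepsilon\|^p\ge\int_{B^+_{\delta/\varepsilon}}\mathcal N\,\Big(1+\varepsilon^{2\nu}|x|^{2\nu}\big(pm-\theta(\varepsilon x)\big)\Big)=\Lambda+(pmJ+o(1))\varepsilon^{2\nu}.
$$
Here we used Lemma 5, dominated convergence, and $\int_{|x|>\delta/\varepsilon}\mathcal N=O(\varepsilon^{p\nu})$. It follows that
$$
\frac{Q(u_\varepsilon)}{\|u_\varepsilon\|^2}\le\Lambda^{1-2/p}\Big(1-\frac{2m(J-I)}{\Lambda}\,\varepsilon^{2\nu}+o(\varepsilon^{2\nu})\Big).\tag{15}
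$$
If $m>0$, this gives $\mu(\Omega)<\mu_+$, and Lemma 1 applies. ∎

### Proof of part 4

Let $n=3$ and $s=0$. Put $\Gamma(x)=\eta(x-x_0)/|x-x_0|$, with $\delta$ so small that $\Gamma$ is supported in $\Omega$. Then $L\Gamma=4\pi\delta_{x_0}-f$ with $f\in L^2$. Solve $L\beta=f$ in $H_0^1(\Omega)$. The function $G=\Gamma+\beta$ is the normalized Green function. Near $x_0$, $\beta$ is in $H^2$ and hence continuous, so $R_\gamma(x_0)=\beta(x_0)$.

Now repeat Lemma 5 and the proof of part 2(b), with the model $(\mathbb R^3,-\Delta)$ in place of $(\mathbb R^n_+,L)$. Take
$$
h=|x|^{-1},\qquad U=3^{1/4}(1+|x|^2)^{-1/2},\qquad\nu=\tfrac12,\qquad\alpha_-=1,\qquad\alpha_+=2,
$$
$$
\Phi(x)=x_0+x,\qquad H=G=\Gamma+\beta,\qquad m=R_\gamma(x_0),
$$
and center the cutoffs at $x_0$.

Every input of those arguments holds. The functions $h$ and $h|x|^{2\nu}=1$ are harmonic, and $-\Delta U=U^5$. The function $\chi=|x|U$ satisfies (13) by inspection. The first relation in (14) is the expansion of $G$, and the second is trivial. The third is not needed, because $s=0$.

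Here $\Lambda^{2/3}=S$, so (15) gives $\mu(\Omega)<S$. Since $\mu_+$ is not attained, Lemma 1 gives $\mu_+=S$. Thus $\mu(\Omega)<\mu_+$, and $\mu(\Omega)$ is attained. This completes the proof of Theorem B. ∎
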